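\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}
\title{Zero divisors and the reducing subspaces of the compressed shift over the bidisk}
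\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reducing subspaces of the compressed shift $S_z$ on every quotient module of $H^2(\D^2)$ defined by a zero divisor. No rationality, boundedness or finite multiplicity is assumed. After inner factors in $w$ are split off, $\{S_z,S_z^*\}'$ is the von Neumann algebra of a free Fuchsian group tensored with a type I factor. It is a full matrix algebra whenever $S_z^*$ is a generalized Cowen-Douglas operator. For an arbitrary quotient module on which $S_z^*$ has uncountably many eigenvalues, we prove that all reducing subspaces come from the zero divisor and are strictly reducing. An example shows that uncountability cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Write $\D$ for the unit disk and $\T$ for the unit circle. The Hardy space over the bidisk is $H^2(\D^2)=H^2\otimes H^2$, where the two copies of $H^2=H^2(\D)$ carry the variables $z$ and $w$. Multiplication by $g$ is denoted by $T_g$. A submodule is a closed subspace $\M$ invariant under $T_z$ and $T_w$. Its quotient module is $\N=\M^\perp$, and the compressed shift is $S_z=P_\N T_z|_\N$. The reducing subspaces of $S_z$ are the ranges of the projections in the von Neumann algebra $V^*(S_z)=\{S_z,S_z^*\}'$.

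Most earlier work concerns the Beurling type submodules $\theta H^2(\D^2)$, with $\theta$ inner. Bickel and Liaw \cite{BL} decided, for rational $\theta$, when an Agler decomposition reduces $S_z$. Zhu, Yang and Lu \cite{ZYL} extended this to all inner functions and settled the reducibility of $S_z$ in degree $(n,1)$. Lu, Yang and Zu \cite{LYZ} then introduced a geometric approach. They call $S_z^*$ a \emph{generalized Cowen-Douglas operator} if there is an open set $\Omega$, with components $\Omega_i$, such that $(S_z-\lambda)^*$ is onto and has a kernel of finite dimension $\alpha_i\ge1$ for $\lambda\in\Omega_i$, and these kernels span $\N$. Their main theorem says that this holds for rational inner $\theta$ without univariate factors, and that reducibility is then \emph{strict}: a nontrivial reducing subspace splits the kernel bundle nontrivially over every $\Omega_i$. They obtain the same for polynomial submodules $[p]$, and decide reducibility for $z^m-w^n$, $(z-w)^n$ and homogeneous quadratics. This suggests the following question.

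\begin{question}
For which submodules is $S_z$ reducible, what is $V^*(S_z)$, and how far does strict reducibility extend?
\end{question}

Call $\M$ \emph{nondegenerate} if it is not contained in $\psi(w)H^2(\D^2)$ for any nonconstant inner $\psi$, and is not of the form $\phi(z)H^2(\D^2)$ with $\phi$ inner (possibly constant). This is only a normalization; see Remark \ref{degenerate}.

\begin{definition}
The \emph{divisor} $D_\M$ of a nonzero submodule consists of the irreducible analytic curves in $\D^2$ on which all functions in $\M$ vanish, each counted with the least order of vanishing. Let $\widehat\M$ be the submodule of all functions in $H^2(\D^2)$ that vanish on these curves to at least these orders. We say that $\M$ has the \emph{divisor property} if $\M=\widehat\M$.
\end{definition}

This extends a notion defined for polynomials in \cite{LYZ}. The class contains the submodule defined by the zero divisor of any nonzero function in $H^2(\D^2)$. Such a submodule need not contain a nonzero bounded function \cite{Rud2}.

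For an inner function $b$ of one variable, let $K_b=H^2\ominus bH^2$, let $P_b$ be the projection onto $K_b$, and put $\deg b=\dim K_b$. If $u$ is a nonconstant inner function, the Wold decomposition of $T_u$ gives the identification
\begin{equation}\label{wold}
H^2\otimes K_u=H^2,\qquad f\otimes e=(f\circ u)e .
\end{equation}
The \emph{pull-back} of a submodule $\M_0$ is $u^*\M_0=\M_0\otimes K_u$, the closed span of the functions $f(z,u(w))e(w)$ with $f\in\M_0$ and $e\in K_u$. For $\gamma\in\operatorname{Aut}\D$, let $U_\gamma f=\sqrt{(\gamma^{-1})'}\,f\circ\gamma^{-1}$, a unitary on $H^2$ defined up to sign. A submodule is \emph{invariant} under a group $\Gamma\subset\operatorname{Aut}\D$ if it is preserved by $f\mapsto f(z,\gamma(w))$, or equivalently by $I\otimes U_\gamma$, for all $\gamma\in\Gamma$.

\begin{definition}
A \emph{covering pair} $(u,\Gamma)$ consists of a nonconstant inner function $u$ and a torsion-free Fuchsian group $\Gamma$, possibly trivial, of convergence type (its orbits are Blaschke sequences). Let $\W(\Gamma)$ be the von Neumann algebra generated by the $U_\gamma$, $\gamma\in\Gamma$. Using (\ref{wold}), put
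\[\R(u,\Gamma)=\W(\Gamma)\ot B(K_u)\subset B(H^2).\]
\end{definition}

Such a group $\Gamma$ is free, and $\W(\Gamma)$ is isomorphic to the group von Neumann algebra $L(\Gamma)$ (Lemma \ref{trace}).

\begin{Thm}[Theorems \ref{main1}, \ref{main2}, \ref{main3} and \ref{sharp}]
Let $\M$ be a nondegenerate submodule of $H^2(\D^2)$.
\begin{enumerate}
\item If $\M$ has the divisor property or is of Beurling type, then there are a covering pair $(u,\Gamma)$ and a $\Gamma$-invariant submodule $\M_0$ such that $\M=u^*\M_0$ and
\[V^*(S_z)=\big(I\otimes\R(u,\Gamma)\big)\big|_\N\cong L(\Gamma)\ot B(K_u).\]
Thus $S_z$ is reducible if and only if $\M$ is a pull-back by an inner function of degree at least $2$ or is invariant under a nontrivial subgroup of $\operatorname{Aut}\D$.
\item If $S_z^*$ has uncountably many eigenvalues, then (1) applies to $\widehat\M$, and $V^*(S_z)$ embeds in the resulting algebra $\R(u,\Gamma)$. Every nontrivial reducing subspace splits $\ker(S_z-\lambda)^*$ nontrivially whenever $\{z=\lambda\}$ meets a curve of $D_\M$ on which $z$ is not constant.
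\item If $S_z^*$ is a generalized Cowen-Douglas operator, then $\M$ has the divisor property, $\Gamma$ is trivial, $d=\deg u$ is finite and $V^*(S_z)\cong M_d(\C)$. A projection of rank $k$ in $M_d(\C)$ gives a subbundle of rank $k\alpha_i/d$ over every $\Omega_i$.
\item There is a nondegenerate $\M$, containing no nonzero product $f(z)g(w)$, such that $S_z^*$ has a countable infinity of eigenvalues and $S_z$ has a reducing subspace that comes from no algebra $\R(u,\Gamma)$.
\end{enumerate}
\end{Thm}

Part (3) contains the reducibility theorems of \cite{LYZ} and replaces their bundle criterion by a factorization. For polynomials this factorization is made explicit in Corollary \ref{poly}. We also classify the operators $S_z$ up to unitary equivalence under the divisor property (Theorem \ref{equiv}), and show that every rank of $\Gamma$ and every degree of $u$ occur (Example \ref{occur}). The embedding in (2) can be proper (Example \ref{proper}); we do not determine which subalgebras arise there.

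The form of the answer has precedents for a single multiplication operator. Factorization through a finite Blaschke product is due to Thomson \cite{Tho} and Cowen \cite{Cow}. Covering groups appear in the work of Abrahamse \cite{Abr} and of Guo and Huang \cite{GH}. In our setting no commuting multiplication operator is given, only a family of projections $P_b$. The main step is to recover $u$ and $\Gamma$ from these projections.

Section 2 describes the eigenvectors of $S_z^*$. Section 3 computes the commutant of the projections attached to the orbits of a Fuchsian group, and Section 4 reduces a general holomorphic family of projections to that case. Section 5 proves parts (1)--(3). Section 6 treats polynomials and examples, including part (4).

\section{The point spectrum of $S_z^*$}

Put $k_a(w)=(1-\bar aw)^{-1}$ and $\varphi_a(w)=(w-a)/(1-\bar aw)$. Inner functions that are specified by their zeros or by an invariant subspace are understood up to unimodular constants. In a plane domain, ``almost every'' refers to area. A curve $\{z=\mathrm{const}\}$ is called \emph{vertical}. For a submodule $\M$, define
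\[\A(\M)=\{X\in B(H^2): I\otimes X\text{ commutes with }P_\M\}.\]
The first lemma is a standard consequence of dilation theory; compare \cite{BFT,ZYL}.

\begin{lemma}\label{lift}
Let $\M,\M_1,\M_2$ be submodules containing no nonzero function of $w$ alone. Every unitary $W:\N_1\to\N_2$ intertwining the compressed shifts is the restriction of $I\otimes U$ for a unitary $U$ on $H^2$. The map $X\mapsto(I\otimes X)|_\N$ is a $*$-isomorphism of $\A(\M)$ onto $V^*(S_z)$.
\end{lemma}

\begin{proof}
On each quotient module, $Lf=f(0,\cdot)$ has dense range in $H^2$ and $L^*L=I-S_zS_z^*$. Hence $ULf=LWf$ defines a unitary $U$. Since $f=\sum_nz^nLS_z^{*n}f$, we get $Wf=(I\otimes U)f$. The last map is onto because unitaries span $V^*(S_z)$, and it is injective because $L$ has dense range.
\end{proof}

\begin{remark}\label{degenerate}
Let $\M=\psi(w)\M_1\ne0$, where $\psi$ is the greatest inner factor in $w$. Then $\N=(H^2\otimes K_\psi)\oplus\psi\N_1$. A reducing subspace on which $S_z$ is isometric reduces $T_z$, so the first summand is the largest such subspace. Its projection is therefore central, and $V^*(S_z)$ is the direct sum of $B(K_\psi)$ and the corresponding algebra for $\M_1$. If $\M_1=\phi(z)H^2(\D^2)$ with $\phi$ nonconstant, the latter algebra is $B(H^2)$, since the compressed shift on $K_\phi$ is irreducible.
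\end{remark}

For $\lambda\in\D$, write the closure of $\{f(\lambda,\cdot):f\in\M\}$ as $b_\lambda H^2$, with $b_\lambda$ inner or zero. Since $S_z^*=T_z^*|_\N$, all eigenvalues of $S_z^*$ lie in $\D$. Moreover,
\begin{equation}\label{kernel}
\ker(S_z-\lambda)^*=k_\lambda\otimes K_{b_\lambda},\qquad P_{b_\lambda}\in\A(\M)' .
\end{equation}
The second assertion holds because $I\otimes X$ acts on each slice $f(\lambda,\cdot)$ as $X$. The function $b_\lambda$ may have a singular factor. The next lemma shows that such factors are still detected by zero curves.

\begin{lemma}\label{curve}
Let $f\in H^2(\D^2)$ have no nonconstant inner factor in $w$ alone. Let $|\lambda|<r<1$, suppose $f(\lambda,\cdot)\not\equiv0$, and let $s$ be a nonconstant inner divisor of $f(\lambda,\cdot)$. Then there is a holomorphic map $(\xi,\eta):\D\to r\D\times\D$, with $\xi$ nonconstant and $f(\xi,\eta)=0$, such that $\xi-\lambda$ and $s\circ\eta$ have a nonconstant common inner factor.
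\end{lemma}

\begin{proof}
If $s(a)=0$ for some $a$, parametrize a branch of $\{f=0\}$ through $(\lambda,a)$. So assume that $s$ is singular, with measure $\sigma$.

Put $\varepsilon=r-|\lambda|$ and write $f(\lambda+\varepsilon t,w)=\sum_i a_i(w)t^i$. The $a_i$ have no common inner factor, and $\sum\|a_i\|_2<\infty$. After dividing by the outer function with modulus $\sum|a_i|$, we may assume $\|a_i\|_\infty\le1$. Let $c_i$ be the density with respect to $\sigma$ of the singular measure of $a_i$, with $c_i=\infty$ if $a_i=0$. Then $c_0\ge1$ and $\inf_ic_i=0$ hold $\sigma$-almost everywhere.

Choose $j\geq1$ with $\sigma\{c_j<1/2\}>0$, and put $\delta=1/(2j)$. On this set, $m=\min_i(c_i+\delta i)<1\le c_0$. Hence there are $k\ge1$, $0<\kappa<\delta$ and a set $E$ with $\sigma(E)>0$ on which
\[c_k+\delta k=m<1,\qquad c_i+\delta i\ge m+\kappa\quad(i<k).\]
Let $s_\rho$ denote the singular inner function with measure $\rho1_E\sigma$, and set $g_i=a_is_\delta^i/s_m$. Then $\|g_i\|_\infty\le1$, and $s_\kappa$ divides $g_0,\dots,g_{k-1}$ but is coprime to $g_k$. The function $g(t,w)=\sum g_i(w)t^i$ has the same zeros as $f(\lambda+\varepsilon s_\delta(w)t,w)$. Put
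\[H=-\log|s_\kappa|,\qquad v=\log^+\frac{|g_k/4|^{k+1}}{|s_\kappa|}\le H .\]
The open set $\{v>0\}$ is nonempty, because $s_\kappa$ does not divide $g_k^{k+1}$. Let $O$ be one of its components. For $w\in O$ and $|t|=|g_k(w)|/4$,
\[|g(t,w)-g_k(w)t^k|\le\tfrac43|s_\kappa(w)|+\tfrac43|t|^{k+1}<4|t|^{k+1}=|g_k(w)t^k| .\]
By Rouch\'e's theorem, the curve $\{g=0,\ w\in O,\ |t|<|g_k(w)|/4\}$ is a finite branched covering of $O$. Let $Z$ be a component of its normalization, and let $(t,\eta)$ be the two coordinates pulled back to the universal cover $\D$ of $Z$.

We claim that $s_\kappa\circ\eta$ is not outer. Suppose it is. The Poisson integrals of the boundary values of $\min(H\circ\eta,n)$ then increase to $H\circ\eta$, and they descend to $Z$. Averaging over the fibers of $Z\to O$ gives bounded harmonic functions $0\le H_n\uparrow H$ on $O$. Extend $(v-H+H_n)^+$ by zero outside $O$. The extension is bounded and is dominated by $v$, so it is subharmonic on $\D$. Since $v\le H$, its radial limits vanish almost everywhere, and so it is zero. Letting $n\to\infty$ gives $v=0$ on $O$, a contradiction.

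Take $\xi=\lambda+\varepsilon t\,(s_\delta\circ\eta)$. The inner factor of $s_\kappa\circ\eta$ divides $\xi-\lambda$ and $s\circ\eta$. If $\xi$ were constant, it would therefore equal $\lambda$. This is impossible, because $\eta$ is nonconstant and $f(\lambda,\cdot)\not\equiv0$.
\end{proof}

We shall use Rudin's extension of Frostman's theorem \cite{Rud1}: for nonconstant $F\in H^\infty$, the function $F-\lambda$ has no singular inner factor for $\lambda$ outside a set of capacity zero. Part (1) below is of the same type; see Sawyer \cite{Saw} for earlier Frostman theorems on the polydisk. Fix a holomorphic function $h$ on $\D^2$ whose divisor is $D_\M$.

\begin{theorem}\label{spec}
Let $\M$ be nondegenerate.
\begin{enumerate}
\item For almost every $\lambda$, the function $b_\lambda$ is the Blaschke product with the zeros of $h(\lambda,\cdot)$.
\item $S_z^*$ has uncountably many eigenvalues if and only if $D_\M$ has a nonvertical component.
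\end{enumerate}
\end{theorem}

\begin{proof}
Choose a dense sequence of nonzero functions $f_j\in\M$. Write $f_j=\psi_j(w)g_j$, where $\psi_j$ is the greatest inner factor in $w$. The $\psi_j$ have no common factor. For all $j$ and all rational $r<1$, parametrize each nonvertical irreducible component of $\{g_j=0\}\cap(r\D\times\D)$ by the universal cover of its normalization. This gives countably many maps $(\xi_n,\eta_n)$ on $\D$. Discard the countably many $\lambda$ for which some $f_j(\lambda,\cdot)\equiv0$. For the remaining $\lambda$ we claim:

\smallskip
$(*)$ \emph{If $s$ is a nonconstant inner divisor of $b_\lambda$, then for some $n$ the functions $\xi_n-\lambda$ and $s\circ\eta_n$ have a nonconstant common inner factor.}
\smallskip

Indeed, $s/\gcd(s,\psi_j)$ is nonconstant for some $j$, and it divides $g_j(\lambda,\cdot)$. The map given by Lemma \ref{curve} factors as $(\xi_n,\eta_n)\circ\omega$, with $\omega$ a holomorphic self-map of $\D$. If two bounded functions $F,G$ have coprime inner factors, then $1$ lies in the closure of $FH^2+GH^2$. Composition with $\omega$ is bounded on $H^2$, so the same holds for $F\circ\omega$ and $G\circ\omega$. This proves $(*)$.

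(1) The common zeros of the functions $f/h$, $f\in\M$, form a discrete set. So $b_\lambda$ and $h(\lambda,\cdot)$ have the same zeros for all but countably many $\lambda$. If $b_\lambda$ has a singular factor, then by $(*)$ so does some $\xi_n-\lambda$. By Rudin's theorem, this happens only on a null set.

(2) A nonvertical component gives an open set of eigenvalues by (\ref{kernel}). Conversely, suppose that uncountably many $b_\lambda$ are nonconstant. Then one index $n$ works in $(*)$, with $s=b_\lambda$, for uncountably many $\lambda$. The resulting inner factors $I_\lambda$ divide $\xi_n-\lambda$, so they are pairwise coprime.

Since $\sup|\xi_n|<1$, expansion in powers of $z$ shows that $F(\xi_n,\eta_n)\in H^2$ for every $F\in H^2(\D^2)$. For $f\in\M$, write $f=f(\lambda,w)+(z-\lambda)F$. This shows that each $I_\lambda$ divides $f(\xi_n,\eta_n)$. A nonzero function in $H^2$ cannot have uncountably many pairwise coprime nonconstant inner divisors. Hence $f(\xi_n,\eta_n)=0$ for all $f\in\M$.
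\end{proof}

\begin{corollary}\label{hull}
Let $\M$ be nondegenerate, and let $G\subset\D$ be any set of full measure on which the conclusion of Theorem \ref{spec}(1) holds. Then
\[\A(\M)\subset\A(\widehat\M)=\{P_{b_\lambda}:\lambda\in G\}'.\]
\end{corollary}

\begin{proof}
For $\lambda\in G$, the submodules $\M$ and $\widehat\M$ have the same $b_\lambda$. By (\ref{kernel}), both algebras lie in the commutant on the right. Let $X$ belong to that commutant, and let $f\in\widehat\M$. The slice of $(I\otimes X)f$ at $\lambda\in G$ is divisible by $b_\lambda$. By continuity, $(I\otimes X)f$ vanishes to the required order on each nonvertical component of $D_\M$. Divisibility by powers of $z-\lambda$ is also preserved by $I\otimes X$. So $\widehat\M$ is invariant under $I\otimes X$, and likewise under $I\otimes X^*$.
\end{proof}

\section{Model spaces induced by a Fuchsian group}

We begin with some elementary facts. Under (\ref{wold}), we have $P_{b\circ u}=P_b\otimes I$ and $k_a=k_{u(a)}\otimes P_uk_a$.

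For a von Neumann algebra $\A$ on $H^2$, let $\LL(\A)$ be the set of inner functions $b$ with $P_b\in\A'$. It is closed under least common multiples, hence under products of coprime functions. It is also closed under limits in $H^2$, since these give strong convergence of the projections. For $X\in\A$ and $b\in\LL(\A)$, put $X_b=T_b^*XT_b$. Then
\begin{equation}\label{twist}
X_bT_b^*=T_b^*X,\qquad\text{and}\qquad X_bP_c=P_cX_b\ \text{ if }bc\in\LL(\A).
\end{equation}

Let $c$ be a Blaschke product with a zero of order $m$ at $y$. Then $K_c$ is the direct sum of $K^y=K_{\varphi_y^m}$ and $K_{c/\varphi_y^m}$. Let $E_y$ be the corresponding idempotent onto $K^y$. The spaces $K^y$ span $K_c$. The $E_y$ have trivial common kernel and commute with $T_g^*|_{K_c}$ for all $g\in H^\infty$. Taking for $g$ an inner divisor $c_1$ of $c$, we see that for $x\in K_c$,
\begin{equation}\label{roots}
x\in K_{c_1}\quad\Longleftrightarrow\quad E_yx\in K_{c_1}\text{ for all zeros $y$ of $c$}.
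\end{equation}

Now let $\Gamma$ be a torsion-free Fuchsian group of convergence type, with identity $e$. Let $\Sigma\subset\D$ be a nonempty $\Gamma$-invariant set without isolated points. For a subgroup $\Lambda$, let $B_a^\Lambda$ be the Blaschke product with simple zeros at the orbit $\Lambda a$, and put
\[\CC_\Lambda=\{P_{B_a^\Lambda}:a\in\Sigma\}'\subset\CC_\Gamma .\]
Up to unimodular constants, $B_a^\Lambda$ depends continuously on $a$, locally uniformly in $\D$. Since these functions are inner, the dependence is continuous in $H^2$.

For $X\in\CC_\Gamma$, $a\in\Sigma$ and $\gamma\in\Gamma$, define the \emph{coefficient} $X(\gamma,a)$ by $E_{\gamma a}Xk_a=X(\gamma,a)k_{\gamma a}$. Explicitly,
\[X(\gamma,a)=\langle Xk_a,g\rangle\big/\,\overline{g(\gamma a)},\qquad g=B_a^\Gamma/\varphi_{\gamma a}.\]
Each coefficient is continuous in $a$ and weakly continuous in $X$. The coefficients determine $X$, because the $k_a$, $a\in\Sigma$, span $H^2$. Since $U_\gamma k_a$ is a multiple of $k_{\gamma a}$, we have $\W(\Gamma)\subset\CC_\Gamma$.

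\begin{lemma}\label{trace}
The group $\Gamma$ is free, $\W(\Gamma)\cong L(\Gamma)$, and every $k_x$ is a separating vector for $\W(\Gamma)$.
\end{lemma}

\begin{proof}
The surface $\D/\Gamma$ has a Green function, so it is noncompact and $\Gamma$ is free. The signs can thus be chosen so that $\gamma\mapsto U_\gamma$ is a representation. Take $\Sigma=\D$. The normal functional $\tau(W)=W(e,x)$ equals $1$ at $I$ and $0$ at the other $U_\gamma$. So it is a tracial state on $\W(\Gamma)$, independent of $x$. Also, $\tau(U_\gamma^*W)$ is a nonzero multiple of $W(\gamma,x)$. Hence, if $Wk_x=0$ for one $x$, or if $\tau(W^*W)=0$, then all coefficients of $W$ vanish and $W=0$. The GNS representation of $\tau$ gives the isomorphism.
\end{proof}

The algebra $\CC_\Gamma$ can be larger than $\W(\Gamma)$, for instance when $\D/\Gamma$ is a punctured disk. One inner function accounts for the difference.

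\begin{theorem}\label{orbit}
There is a covering pair $(q,\Gamma_1)$ such that $\CC_\Gamma=\R(q,\Gamma_1)$ and $B_a^\Gamma=B_{q(a)}^{\Gamma_1}\circ q$ for all $a\in\D$. The fibers of $q$ are the orbits of a normal subgroup $\Lambda$ of $\Gamma$, and $\Gamma_1\cong\Gamma/\Lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: a minimal subgroup.} Call a subgroup $\Lambda$ \emph{truncating} if for every $X\in\CC_\Gamma$ there is $X^\Lambda\in\CC_\Gamma$ with $\|X^\Lambda\|\le\|X\|$ whose coefficients are $1_\Lambda(\gamma)X(\gamma,a)$. The map $X\mapsto X^\Lambda$ is then linear, unital and contractive, so it preserves adjoints. By (\ref{roots}), it follows that $X^\Lambda\in\CC_\Lambda$.

The group $\Gamma$ is truncating. Intersections of truncating subgroups are truncating, as one sees by composing the maps and taking weak limits. Conjugates are truncating, by means of $U_\delta(U_\delta^*XU_\delta)^\Lambda U_\delta^*$. So there is a least truncating subgroup $\Lambda$, and it is normal.

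Fix $a_0\in\Sigma$ and put $q=B_{a_0}^\Lambda$. Then $q\circ\gamma=\chi(\gamma)q$ for a character $\chi$ of $\Lambda$. Every finite product of functions $B_a^\Lambda$, $a\in\Sigma$, is a limit of such products with distinct orbits, and so lies in $\LL(\CC_\Lambda)$. For $X\in\CC_\Lambda$, (\ref{twist}) now gives $X_{q^n}\in\CC_\Lambda$ and
\[X_{q^n}(\gamma,a)=\overline{\chi(\gamma)}^{\,n}X(\gamma,a),\qquad\gamma\in\Lambda .\]
This holds first when $q(a)\ne0$, and then for all $a\in\Sigma$ by continuity. Taking a weak limit of the Ces\`aro means of $X_{q^n}$ shows that $\ker\chi$ is truncating. By minimality, $\chi=1$.

\emph{Step 2: the quotient group.} Since $q$ is $\Lambda$-invariant, $B_a^\Lambda$ divides $\varphi_{q(a)}\circ q$. For $a\notin\Lambda a_0$, both functions have modulus $|q(a)|\neq0$ at $a_0$, because $|B_a^\Lambda(a_0)|=|B_{a_0}^\Lambda(a)|$. The maximum principle gives
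\[B_a^\Lambda=\varphi_{q(a)}\circ q ,\]
and this is trivially true for $a\in\Lambda a_0$ as well. So the fibers of $q$ are the $\Lambda$-orbits.

For $\gamma\in\Gamma$, normality shows that $q\circ\gamma$ is a Blaschke product with zero set $\Lambda\gamma^{-1}a_0$. Thus $q\circ\gamma=\gamma_1\circ q$ for a unique $\gamma_1\in\operatorname{Aut}\D$. The maps $\gamma_1$ form a group $\Gamma_1\cong\Gamma/\Lambda$ that acts freely on $q(\D)$. Multiplying the displayed identity over the cosets of $\Lambda$ gives $B_a^\Gamma=B_{q(a)}^{\Gamma_1}\circ q$. In particular, $\Gamma_1$ is Fuchsian of convergence type, and
\[\CC_\Gamma=\CC\ot B(K_q),\qquad\CC=\{P_{B_x^{\Gamma_1}}:x\in q(\Sigma)\}' .\]
Coefficients of elements of $\CC$ are defined as before, for $\gamma\in\Gamma_1$ and $x\in q(\Sigma)$.

\emph{Step 3: the diagonal coefficient is constant.} Let $X\in\CC$, $a\in\Sigma$ and $x=q(a)$. Since $k_a=k_x\otimes P_qk_a$, the vector $(X\otimes I)k_a-X(e,x)k_a$ lies in $K_{B_a^\Gamma/B_a^\Lambda}$. Therefore
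\[(X\otimes I)^\Lambda k_a=X(e,x)k_a .\]
If $X$ is self-adjoint, so is $(X\otimes I)^\Lambda$. No two of the eigenvectors $k_a$ are orthogonal, so their eigenvalues agree. By linearity, $\tau(X)=X(e,x)$ is independent of $x$ for all $X\in\CC$. This functional is unital and contractive, so it is a normal state.

It follows that $\Gamma_1$ is torsion-free. Otherwise, after a conjugation, it contains a rotation $w\mapsto\omega w$ of order $n\ge2$. Each $B_x^{\Gamma_1}$, $x\in q(\Sigma)$, is then a Blaschke product in $w^n$. So the operator $Xf(w)=\frac wn\sum_{j=1}^nf(\omega^jw)$, which lies in $I\otimes B(K_{w^n})$, belongs to $\CC$. But $X^*(e,x)=\bar x/n$ is not constant.

\emph{Step 4: $\CC=\W(\Gamma_1)$.} For $X\in\CC$ and $\gamma\in\Gamma_1$, we have $\tau(U_\gamma^*XU_\gamma)=X(e,\gamma x)=\tau(X)$. Hence $\tau(WX)=\tau(XW)$ for $W\in\W(\Gamma_1)$. If $0\le X\le I$, then $W\mapsto\tau(WX)$ is thus a positive functional on $\W(\Gamma_1)$ dominated by the trace $\tau$. The Radon-Nikodym theorem for traces gives $X_0\in\W(\Gamma_1)$ with $\tau(W(X-X_0))=0$ for all $W\in\W(\Gamma_1)$. Taking $W=U_\gamma^*$ shows that all coefficients of $X-X_0$ vanish. So $X=X_0$.
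\end{proof}

\section{Geometric rigidity of the kernel spaces}

In order to treat unitary equivalence at the same time, we let $Y$ be either $\D$ or the disjoint union of two copies of $\D$. Accordingly, $H^2(Y)$ is $H^2$ or $H^2\oplus H^2$. Inner functions and Blaschke products on $Y$ are defined disk by disk. Formulas (\ref{twist}) and (\ref{roots}) remain valid. So do (\ref{wold}) and the definition of $\R(u,\Gamma)$, for an inner function $u:Y\to\D$ that is nonconstant on each disk.

The next lemma is the key point. A growth estimate makes a unitary triangular, and a comparison of norms then makes it diagonal.

\begin{lemma}\label{level}
Let $\A$ be a von Neumann algebra on $H^2(Y)$, and let $c\in\LL(\A)$ be a Blaschke product. Let $b$ be an inner function with no zero in common with $c$, such that $b^n\in\LL(\A)$ for all $n\geq1$. Let $a,y$ be zeros of $c$, and let $X\in\A$. Then $E_yXk_a=0$ unless $|b(y)|=|b(a)|$. If $b'(y)\ne0$, then $E_yXk_a\in\C k_y$.
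\end{lemma}

\begin{proof}
We may assume that $X$ is unitary. Put $A=T_b^*|_{K_c}$ and $Z_{ya}=E_yX|_{K^a}$. By (\ref{twist}), the contractions $X_{b^n}$ preserve $K_c$, and
\[E_yX_{b^n}|_{K^a}=A^nZ_{ya}(A|_{K^a})^{-n}.\]
On the finite-dimensional space $\operatorname{Hom}(K^a,K^y)$, the map $Z\mapsto AZ(A|_{K^a})^{-1}$ has the single eigenvalue $\omega_{ya}=\overline{b(y)/b(a)}$. The orbit of $Z_{ya}$ is bounded, so the Jordan form leaves three cases:
\begin{itemize}
\item if $|\omega_{ya}|>1$, then $Z_{ya}=0$;
\item if $|\omega_{ya}|=1$, then the orbit is $\omega_{ya}^nZ_{ya}$;
\item if $|\omega_{ya}|<1$, then the orbit tends to $0$.
\end{itemize}
By simultaneous approximation, choose $n_j\to\infty$ such that $\omega_{ya}^{n_j}\to1$ for each of the countably many unimodular $\omega_{ya}$. Let $X^\flat$ be a weak limit point of $X_{b^{n_j}}|_{K_c}$. It is a contraction. Its block $E_yX^\flat|_{K^a}$ equals $Z_{ya}$ if $|b(y)|=|b(a)|$, and is zero otherwise.

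For $t>0$, let $c_{<t}$ and $c_{\le t}$ be the subproducts of $c$ over the zeros with $|b|<t$ and $|b|\le t$. By the first case and (\ref{roots}), applied to $X$ and $X^*$, their model spaces reduce $X$. So does $G_t=K_{c_{\le t}}\ominus K_{c_{<t}}$. Comparing blocks shows that $X^\flat-X$ maps $K_{c_{\le t}}$ into $K_{c_{<t}}$. For $x\in G_t$, it follows that
\[\|x\|^2\ge\|X^\flat x\|^2=\|Xx\|^2+\|(X^\flat-X)x\|^2 .\]
Thus $X^\flat=X$ on $G_t$.

The spaces $G_t$ span $K_c$. To see this, note that whenever $c(\zeta)\ne0$,
\[\sum_t\big(|c_{<t}(\zeta)|^2-|c_{\le t}(\zeta)|^2\big)=1-|c(\zeta)|^2 .\]
The sum telescopes if only finitely many levels $t$ occur. The general case follows by dominated convergence, since the numbers $1-|(c_{\le t}/c_{<t})(\zeta)|^2$ are summable. The identity says that the projection onto $K_c\ominus\bigoplus_tG_t$ annihilates $k_\zeta$, and these kernels span $H^2(Y)$.

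Hence $X^\flat=X$ on $K_c$, which proves the first assertion. In the remaining case $|\omega_{ya}|=1$, we have $AZ_{ya}k_a=\overline{b(y)}Z_{ya}k_a$. If $b'(y)\ne0$, the eigenspace of $A$ in $K^y$ is $\C k_y$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\Delta\subset\C$ be open, and let $h$ be holomorphic on $\Delta\times Y$, with each $h(\cdot,y)$ having only isolated zeros. Let $\A$ be a von Neumann algebra on $H^2(Y)$. If $Y$ consists of two disks, assume that $\A$ contains a unitary interchanging the two summands. Suppose that for almost every $\lambda\in\Delta$ there is a Blaschke product $b_\lambda\in\LL(\A)$ with the same zeros as $h(\lambda,\cdot)$, and that some $b_\lambda$ has a zero.

Then there is a covering pair $(u,\Gamma)$ with $\A\subset\R(u,\Gamma)$ such that, for almost every $\lambda$, we have $b_\lambda=\tilde b_\lambda\circ u$ with $\tilde b_\lambda$ a product of functions $B_x^\Gamma$. In particular, $\R(u,\Gamma)$ commutes with $P_{b_\lambda}$ for almost every $\lambda$.
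\end{theorem}

\begin{proof}
\emph{Step 1: powers.} Let $G$ be the set of $\lambda$ for which $b_\lambda$ is defined and has a zero. It has positive measure by Hurwitz's theorem. In the case of two disks, the interchanging unitary shows that these $b_\lambda$ have zeros in both disks.

Since $H^2(Y)$ is separable, we may delete countably many points from $G$ so that every neighborhood of every $b_\lambda$, $\lambda\in G$, contains $b_\mu$ for uncountably many $\mu\in G$. A given point of $Y$ is a zero of $b_\mu$ for only countably many $\mu$. Consequently:

\smallskip
$(\dagger)$ \emph{For each countable $C\subset Y$, every $b_\lambda$, $\lambda\in G$, is a norm limit of functions $b_\mu$, $\mu\in G$, without zeros in $C$.}
\smallskip

Take for $C$ the zero set of $b_\lambda$. If $b_\lambda^n\in\LL(\A)$, then $b_\lambda^nb_\mu\in\LL(\A)$ for these $\mu$, and in the limit $b_\lambda^{n+1}\in\LL(\A)$. So all powers of $b_\lambda$ belong to $\LL(\A)$.

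\emph{Step 2: a Riemann surface.} This construction is modeled on Royden's resolution of an algebra of analytic functions \cite{Roy}. Write $y\sim y'$ if there are nonconstant holomorphic germs $\alpha:(\C,0)\to(Y,y)$ and $\beta:(\C,0)\to(Y,y')$ such that
\begin{equation}\label{germ}
|b_\mu\circ\alpha|=|b_\mu\circ\beta|\qquad\text{for all }\mu\in G .
\end{equation}
Any two nonconstant germs into the same point agree after suitable nonconstant substitutions, so $\sim$ is an equivalence relation. The quotient map $\pi:Y\to R=Y/{\sim}$ is open, because $\alpha$ and $\beta$ are open maps.

Choose $\mu_0,\mu_1\in G$ such that $b_{\mu_0}$ and $b_{\mu_1}$ have no common zero. The meromorphic function
\[\Phi=\frac{b_{\mu_0}'/b_{\mu_0}}{b_{\mu_1}'/b_{\mu_1}}\]
has zeros and poles in each disk. Condition (\ref{germ}) makes $b_\mu\circ\alpha$ a constant multiple of $b_\mu\circ\beta$, so it implies $\Phi\circ\alpha=\Phi\circ\beta$.

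Near $y\in Y$, choose local coordinates in which $\Phi=t^n$ on $|t|<1$. The $n$-th roots of unity $\omega$ with $|b_\mu(\omega t)|\equiv|b_\mu(t)|$ for all $\mu$ form a group, say of order $m$. Two germs in this coordinate disk that satisfy (\ref{germ}) have $\beta=\omega\alpha$ with $\omega^n=1$, and $\omega$ lies in the group by real analyticity. So $t_1\sim t_2$ exactly when $t_1^m=t_2^m$, and $t^m$ is a chart on $R$. These charts are holomorphically compatible, since $\Phi$ is holomorphic and nonconstant in each of them.

To see that $R$ is Hausdorff, it suffices to show that $\sim$ is closed. Let $y_j\sim y_j'$, with $y_j\to y$ and $y_j'\to y'$. Then $\Phi(y)=\Phi(y')$. Choose coordinates $t,t'$ at $y,y'$ in which $\Phi$ equals $t^n$ and $t'^{\,n'}$. For large $j$, the germs relating $y_j$ to $y_j'$ cover an open part of a curve $(t,t')=(\zeta^{n'},\omega\zeta^n)$, where $\omega^{n'}=1$. By real analyticity, (\ref{germ}) holds along this curve for all $|\zeta|<1$. Hence $y\sim y'$. Thus $R$ is a Riemann surface, with at most two components, and $\pi$ is holomorphic.

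\emph{Step 3: the fibers of $\pi$ reduce $\A$.} Almost every $\lambda\in G$ has the following two properties.
\begin{enumerate}
\item[(a)] No zero of $b_\lambda$ is a critical point of $\pi$ or a zero of $b_{\mu_0}b_{\mu_0}'$.
\item[(b)] If $a,y$ are zeros of $b_\lambda$ and $|b_\mu(a)|=|b_\mu(y)|$ for all $\mu\in G$, then $a\sim y$.
\end{enumerate}
Property (a) excludes countably many $\lambda$. For (b), note that outside countably many vertical lines, $\{h=0\}$ is covered by countably many graphs of nonconstant holomorphic maps $\rho_i:\Delta_i\to Y$, where the $\Delta_i$ are disks. Fix $i,j$. If $|b_\mu\circ\rho_i|\equiv|b_\mu\circ\rho_j|$ on $\Delta_i\cap\Delta_j$ for all $\mu$, then $\rho_i(\lambda)\sim\rho_j(\lambda)$ there. Otherwise, for some $\mu$, equality holds only on a null set. This proves (b).

Fix such a $\lambda$ and a zero $a$ of $c=b_\lambda$. All points equivalent to $a$ are zeros of $c$. Let $d_a$ be the Blaschke product with simple zeros at these points. Suppose $X\in\A$ and $E_yXk_a\ne0$. Lemma \ref{level} gives $|b_\mu(y)|=|b_\mu(a)|$ whenever $b_\mu$ has no zero in common with $c$. By $(\dagger)$, this holds for all $\mu\in G$, so $y\sim a$. The same lemma with $b=b_{\mu_0}$ gives $E_yXk_a\in\C k_y$. By (\ref{roots}), $Xk_a\in K_{d_a}$. This applies to every point equivalent to $a$, and so
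\[d_a\in\LL(\A).\]
In the case of two disks, $d_a$ must then have zeros in both. Hence $R$ is connected.

\emph{Step 4: uniformization.} For $\lambda$ as in Step 3, the function $|b_\lambda|$ descends to $R$. It is locally the modulus of a holomorphic function there: near its zeros this follows from (a), and elsewhere its logarithm is harmonic. So on the universal cover of $R$ it equals $|\tilde b_\lambda|$ for a nonconstant holomorphic function with $|\tilde b_\lambda|<1$. Therefore $R=\D/\Gamma$ with $\Gamma$ torsion-free. The zeros of $\tilde b_\lambda$ are $\Gamma$-invariant, with multiplicities, so $\Gamma$ is of convergence type.

Lift $\pi$ to $u:Y\to\D$. Then $|b_\lambda|=|\tilde b_\lambda\circ u|$, which forces $u$ to be inner. Since $b_\lambda$ is a Blaschke product, $\tilde b_\lambda$ has no nonconstant zero-free factor in the unit ball of $H^\infty$. So it is a product of functions $B_x^\Gamma$. For a zero $a$ of $b_\lambda$, the inner function $B_{u(a)}^\Gamma\circ u$ divides $b_\lambda$, and by (a) it equals $d_a$.

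The set of $x$ with $B_x^\Gamma\circ u\in\LL(\A)$ is thus uncountable and $\Gamma$-invariant. Let $\Sigma$ consist of its members that are condensation points. By Theorem \ref{orbit},
\[\A\subset\CC_\Gamma\ot B(K_u)=\R(q,\Gamma_1)\ot B(K_u)=\R(q\circ u,\Gamma_1).\]
Since $B_x^\Gamma=B_{q(x)}^{\Gamma_1}\circ q$, the pair $(q\circ u,\Gamma_1)$ has the required properties.
\end{proof}

\section{The reducing subspaces of the compressed shift}

\begin{theorem}\label{main1}
Let $\M$ be nondegenerate, and suppose that it has the divisor property or equals $\theta H^2(\D^2)$ with $\theta$ inner. Then there is a covering pair with $V^*(S_z)\cong\A(\M)=\R(u,\Gamma)$, and $\M=u^*\M_0$ for a $\Gamma$-invariant submodule $\M_0$. The operator $S_z$ is reducible if and only if $\M$ is a pull-back by an inner function of degree at least $2$ or is invariant under a nontrivial subgroup of $\operatorname{Aut}\D$.
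\end{theorem}

\begin{proof}
First let $\M=\widehat\M$. By nondegeneracy, $D_\M$ has a nonvertical component and no component $\{w=\mathrm{const}\}$. So $\M$ contains no nonzero function of $w$, and Lemma \ref{lift} applies. By Theorem \ref{spec} and (\ref{kernel}), Theorem \ref{rigid} applies to $\A(\M)$ and gives $\A(\M)\subset\R(u,\Gamma)$. Corollary \ref{hull} gives the reverse inclusion.

Now let $\M=\theta H^2(\D^2)$, and write $\theta_\lambda=\theta(\lambda,\cdot)$. Then $\M\ominus z\M=\{\theta g(w):g\in H^2\}$. A function of $w$ in $\M$ would lie in this space. Since $\theta$ depends on $z$, Lemma \ref{lift} applies again. For $X\in\A(\M)$, the operator $I\otimes X$ preserves $\M\ominus z\M$. So there is an operator $X_1$ with
\begin{equation}\label{inter}
X(\theta_\lambda g)=\theta_\lambda X_1g,\qquad\lambda\in\D,\ g\in H^2 .
\end{equation}

By Theorem \ref{spec}, choose $\mu$ so that the inner factor of $\theta_\mu\neq0$ is a Blaschke product. By nondegeneracy, for all but countably many $\lambda$, the functions $\theta_\lambda$ and $\theta_\mu$ have no common zero and are not proportional. Choose a dense sequence $\lambda_j$ of such points, and disks $\Delta_j$ in the range of $\theta_{\lambda_j}/\theta_\mu$. Put
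\[h_j(t,w)=\theta_{\lambda_j}(w)-t\theta_\mu(w),\qquad t\in\Delta_j .\]
After rescaling $t$, apply Theorem \ref{spec} to the submodule generated by $h_j$. It shows that the inner factor of $h_j(t,\cdot)$ is a Blaschke product for almost every $t$. By (\ref{inter}), this factor lies in $\LL(\A(\M))$. Theorem \ref{rigid}, applied on a disjoint union of translates of the $\Delta_j$, gives $\A(\M)\subset\R(u,\Gamma)$.

Conversely, let $X\in\R(u,\Gamma)$ and $g\in H^2$. For almost every $t\in\Delta_j$, the function $X(h_j(t,\cdot)g)$ vanishes at the zeros of $h_j(t,\cdot)$. So $\theta_\mu X(\theta_{\lambda_j}g)-\theta_{\lambda_j}X(\theta_\mu g)$ has uncountably many zeros and is identically zero. By density,
\[(I\otimes X)(\theta g)=\theta g_1,\qquad g_1=X(\theta_\mu g)/\theta_\mu .\]
The function $g_1$ is in the Smirnov class, because $\theta_\mu$ and $\theta_{\lambda_1}$ are coprime. It is in $L^2(\T)$, because $\theta$ is inner. Thus $g_1\in H^2$. So $I\otimes X$ preserves $\M\ominus z\M$, and hence $\M$. The same holds for $X^*$, and $X\in\A(\M)$.

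In both cases $P_\M$ commutes with $I\otimes I\otimes B(K_u)$, so $\M=\M_0\otimes K_u$. The space $\M_0$ is a submodule, since $T_u=T_w\otimes I$. It is $\Gamma$-invariant, since $U_\gamma\otimes I\in\A(\M)$. If $S_z$ is reducible, then $\deg u\ge2$, or else $u$ is an automorphism and $\M$ is invariant under the nontrivial group $u^{-1}\Gamma u$. Conversely, either kind of symmetry puts nonscalar operators in $\A(\M)$.
\end{proof}

\begin{remark}\label{theta}
In the Beurling case the conclusion can be stated in terms of $\theta$. Apply $P_\M=P_{\M_0}\otimes I$ to $k_\lambda\otimes k_{u(a)}\otimes P_uk_a$, where $\theta(\lambda,a)\ne0$. This gives $\theta(z,w)=\theta_0(z,u(w))$ with $\theta_0\in H^2(\D^2)$. By (\ref{wold}), $\theta_0$ is inner and generates $\M_0$. So $\theta_0(z,\gamma(w))$ is a constant multiple of $\theta_0$ for each $\gamma\in\Gamma$.
\end{remark}

\begin{theorem}\label{main2}
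Let $\M$ be nondegenerate, and suppose that $S_z^*$ has uncountably many eigenvalues. Then there is a covering pair with
\[V^*(S_z)\cong\A(\M)\subset\A(\widehat\M)=\R(u,\Gamma).\]
If $(\lambda,a)$ lies on a nonvertical component of $D_\M$, then $V^*(S_z)$ acts faithfully on $\ker(S_z-\lambda)^*$. In particular, every nontrivial reducing subspace splits this kernel nontrivially.
\end{theorem}

\begin{proof}
By Theorem \ref{spec}, $D_\M$ has a nonvertical component. So $\widehat\M$ is nondegenerate, and Lemma \ref{lift} applies to $\M$. The display follows from Corollary \ref{hull} and Theorem \ref{main1}.

Write $\widehat\M=u^*\M_0$. All functions in $\M_0$ vanish at $(\lambda,u(a))$. Hence $k_\lambda\otimes k_{u(a)}\otimes K_u$ is orthogonal to $\widehat\M$, and so lies in $\ker(S_z-\lambda)^*$. Suppose $X\in\R(u,\Gamma)$ annihilates $k_{u(a)}\otimes K_u$. Then each of its matrix entries in $\W(\Gamma)$ annihilates $k_{u(a)}$, and $X=0$ by Lemma \ref{trace}.
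\end{proof}

\begin{theorem}\label{main3}
Let $\M$ be nondegenerate, and let $S_z^*$ be a generalized Cowen-Douglas operator with indices $\alpha_i$. Then $\M$ has the divisor property, $\Gamma$ is trivial, $u$ is a finite Blaschke product of some degree $d$, and $V^*(S_z)\cong M_d(\C)$. A projection of rank $k$ in $M_d(\C)$ gives a subbundle of rank $k\alpha_i/d$ over $\Omega_i$. In particular, $d$ divides every $\alpha_i$.
\end{theorem}

\begin{proof}
By Theorem \ref{spec}(1), $\widehat\M$ is orthogonal to $\ker(S_z-\lambda)^*$ for almost every $\lambda\in\Omega$. These kernels vary continuously on $\Omega$ \cite[Proposition 1.11]{CD}, and together they span $\N$. So $\widehat\M=\M$, and Theorem \ref{main1} applies.

For every $\lambda$, we have $K_{b_\lambda}=K_{\tilde b_\lambda}\otimes K_u$, where $\tilde b_\lambda$ is the slice function of $\M_0$. For $\lambda\in\Omega_i$ this space has dimension $\alpha_i$. Hence $d<\infty$, and $\tilde b_\lambda$ is a Blaschke product of degree $\alpha_i/d$. Its zero set is finite, nonempty and $\Gamma$-invariant, so $\Gamma$ is trivial. The remaining assertions follow from $\A(\M)=I\otimes B(K_u)$.
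\end{proof}

For a rational inner function $\theta$ without univariate factors, $S_z^*$ is a generalized Cowen-Douglas operator by \cite{LYZ}. By Remark \ref{theta}, $S_z$ is therefore reducible exactly when $\theta(z,w)=\theta_0(z,B(w))$ for an inner function $\theta_0$ and a finite Blaschke product $B$ of degree at least $2$.

\begin{theorem}\label{equiv}
Let $\M_1,\M_2$ be nondegenerate submodules with the divisor property. Their compressed shifts are unitarily equivalent if and only if $\M_1=u_1^*\M_0$ and $\M_2=u_2^*\M_0$ for a submodule $\M_0$ and inner functions $u_1,u_2$ of equal degree.
\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{wold}). For necessity, let $Y$ consist of two disks. Let $\A$ be the algebra of all $X$ on $H^2(Y)$ such that $I\otimes X$ commutes with the projection onto $\M_1\oplus\M_2$. By Lemma \ref{lift}, it contains a unitary interchanging the summands. Theorem \ref{rigid} and the proof of Corollary \ref{hull} give
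\[\A=\W(\Gamma)\ot B(K_{u_1}\oplus K_{u_2}),\]
where $u_1,u_2$ are the restrictions of $u$ to the two disks. Hence $\M_i=\M_0\otimes K_{u_i}$ for one submodule $\M_0$. The projections onto the two summands are equivalent in $\A$. Their traces under $\tau\otimes\operatorname{Tr}$ are $\deg u_1$ and $\deg u_2$, so these degrees agree.
\end{proof}

\section{Polynomial quotient modules and examples}

Dan, Guo and Ni \cite[Theorem 2.1]{DGN} proved that, for a polynomial $p$, the submodule $[p]$ consists of all $f\in H^2(\D^2)$ such that $f/p$ is holomorphic. Thus $[p]$ has the divisor property.

\begin{corollary}\label{poly}
Let $p$ be a nonconstant polynomial, each irreducible factor of which depends on both variables and has a zero in $\D^2$. On $[p]^\perp$ we have $V^*(S_z)\cong M_d(\C)$. Here $d$ is the largest degree of a finite Blaschke product $B=P/Q$, in lowest terms, such that for some polynomial $q$,
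\[p(z,w)=q^B(z,w):=Q(w)^{\deg_wq}\,q(z,B(w)).\]
\end{corollary}

\begin{proof}
All $b_\lambda$ are finite Blaschke products. As in Theorem \ref{main3}, it follows that $\A([p])=I\otimes B(K_u)$ with $d=\deg u<\infty$. If $p=q^B$, then every $b_\lambda$ is a function of $B$. By Corollary \ref{hull}, $\A([p])$ then contains a full matrix algebra of size $\deg B$, so $\deg B\le d$.

Now take $B=u$. The map $(z,w)\mapsto(z,B(w))$ sends each irreducible component of $\{p=0\}$ into an irreducible algebraic curve $\{q_1=0\}$ that meets $\D^2$. The polynomial $q_1^B$ has no univariate factor. It is squarefree, because the map is unramified outside finitely many lines $\{w=\mathrm{const}\}$. Each of its components has a point over a generic point $(\lambda,x)\in\D^2$ of $\{q_1=0\}$. Since $B^{-1}(x)\subset\D$ and $b_\lambda=\tilde b_\lambda\circ B$, the function $p(\lambda,\cdot)$ vanishes to the same order at all points of $B^{-1}(x)$. So all irreducible factors of $q_1^B$ occur in $p$ with the same multiplicity. Thus $p$ is a product of powers of such polynomials $q_1^B$.
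\end{proof}

If $p$ is also homogeneous, then $p(0,w)$ vanishes only at $0$, so $B$ is a M\"obius transform of $w^d$. In this case $d$ is the greatest common divisor of the exponents of $w$ in $p$. This extends the results of \cite{LYZ} on $(z-w)^n$ and on quadratics to all degrees.

\begin{example}\label{occur}
Let $0\le r\le\infty$ and $1\le d\le\infty$. Remove from $\D$ a locally finite family of $r$ disjoint closed disks, and call the remaining domain $O$. Let $\rho:\D\to O$ be the universal covering. Its group $\Gamma$ is free of rank $r$ and of convergence type. Let $v$ be inner of degree $d$, and let $\M$ consist of the functions vanishing on $\{z=\rho(v(w))\}$. By Theorem \ref{spec} and Rudin's theorem, $b_{\rho(x)}=B_x^\Gamma\circ v$ for almost every $x$. So $\A(\M)=\CC_\Gamma\ot B(K_v)$ by Corollary \ref{hull}.

Let $q$ be as in Theorem \ref{orbit}. Then $\rho=\rho_1\circ q$ with $\rho_1$ bounded and holomorphic on $q(\D)$. By Frostman's theorem, $\D\setminus q(\D)$ has capacity zero, so $\rho_1$ extends to $\D$. Its values lie in the interior of $\overline O$, which is $O$. Lifting $\rho_1=\rho\circ\ell$ gives $\ell\circ q\in\Gamma$. So $q$ is injective, and hence is an automorphism. Therefore
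\[V^*(S_z)\cong L(\mathbb F_r)\ot B(K_v).\]
In particular, for $r\ge1$ there is no minimal reducing subspace.
\end{example}

\begin{example}\label{proper}
Let $\M$ be generated by $z(z-w^2)$ and $w(z-w^2)$. Then $\A(\widehat\M)=I\otimes B(K_{w^2})\cong M_2(\C)$. The algebra $\A(\M)$ contains $f(w)\mapsto f(-w)$. It is a proper subalgebra, because $b_0=w^3$ has odd degree. Hence $V^*(S_z)\cong\C^2$.
\end{example}

One might hope to remove the hypothesis on the eigenvalues from Theorem \ref{main2}, at least when $\M$ contains no product of one-variable functions. The last theorem shows that this is impossible.

\begin{theorem}\label{sharp}
There is a nondegenerate submodule $\M$ with the following properties.
\begin{enumerate}
\item $\M$ contains no nonzero product $f(z)g(w)$, and the set of eigenvalues of $S_z^*$ is countably infinite.
\item $\M$ is not a pull-back by an inner function of degree at least $2$, and is not invariant under a nontrivial subgroup of $\operatorname{Aut}\D$.
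\item $\A(\M)$ contains a projection that belongs to no $\R(u,\Gamma)$. In particular, $S_z$ is reducible.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge1$, put $\delta_j=1/(j+1)$ and $\varepsilon_j=\sqrt{1-\delta_j}$. Define finite Blaschke products by
\[C_j=w^{4^{j-1}}\beta_1\cdots\beta_{j-1},\qquad\beta_j=\frac{\varepsilon_j+C_j}{1+\varepsilon_jC_j}.\]
Since $C_j$ divides $\beta_j-\varepsilon_j$, the $\beta_j$ are pairwise coprime. Put $Q_j=P_{\beta_j}\otimes P_{\beta_j}$ and $\M=\bigcap_j\ker Q_j$. Each $\ker Q_j$ is a submodule that contains $\beta_j(z)$ and $\beta_j(w)$.

Let $L_j=K_{w\beta_1\cdots\beta_j}$. On $L_{j-1}$ we have $T_{\beta_j}^*=\varepsilon_jI$, and so
\begin{equation}\label{proj}
P_{\beta_j}x=(1-\varepsilon_j\beta_j)x,\qquad x\in L_{j-1}.
\end{equation}
The compression of $Q_j$ to $L_{j-1}\otimes L_{j-1}$ is therefore $\delta_j^2I$. Fix $n$, and define
\[f_n=1,\qquad f_j=(1-\delta_j^2)^{-1}(I-Q_j)f_{j-1}\in L_j\otimes L_j\quad(j>n).\]
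The projection of $f_j$ onto $L_{j-1}\otimes L_{j-1}$ is $f_{j-1}$, and $\|f_j\|^2=\|f_{j-1}\|^2/(1-\delta_j^2)$. As $\sum\delta_j^2<\infty$, the $f_j$ converge to a function $F_n$ with $Q_jF_n=0$ for $j>n$. Moreover, $F_n\to1$ as $n\to\infty$.

Thus $\M$ contains $F_n\prod_{j\le n}\beta_j(\zeta_j)$ for every choice of variables $\zeta_j\in\{z,w\}$. Take slices at $z=\lambda$, choosing $\zeta_j=w$ only when $\beta_j(\lambda)=0$, and let $n\to\infty$. This gives $b_\lambda=\beta_j$ if $\beta_j(\lambda)=0$, and $b_\lambda=1$ if no $\beta_j$ vanishes at $\lambda$. So $\M$ is nondegenerate, and the eigenvalues form a countably infinite set.

If $f(z)g(w)\in\M$, then each $\beta_j$ divides $f$ or $g$. Since $\prod_j\beta_j(0)=\prod_j\varepsilon_j=0$, one of $f,g$ is zero. This proves (1).

The degrees of $\beta_1,\beta_2,\beta_3$ are $1,5,22$. If $\M=u^*\M_0$, then $\deg u$ divides $\deg\beta_1=1$. An automorphism preserving $\M$ fixes the zero of $\beta_1$ and permutes the zeros of $\beta_2$ and of $\beta_3$. Its order must divide both $5$ and $22$. This proves (2).

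For a finite set $J$ of indices, put $\beta_J=\prod_{j\in J}\beta_j$, with $\beta_\emptyset=1$. Let $H_0$ be the closed span of these products. If $j\in J$, then $P_{\beta_j}\beta_J=0$. Otherwise, the factors $\beta_i$ with $i>j$ are congruent to constants modulo $\beta_j$. So by (\ref{proj}), $P_{\beta_j}\beta_J$ is a constant multiple of $(1-\varepsilon_j\beta_j)\beta_{J\cap[1,j)}$. Hence $H_0$ reduces every $P_{\beta_j}$, and the projection $\Pi$ onto $H_0$ lies in $\A(\M)$.

The space $H_0$ is also spanned by the products $\prod_{j\in J}(\beta_j-\varepsilon_j)$. Their orders of vanishing at $0$ are the distinct numbers $\sum_{j\in J}4^{j-1}$. Looking at Taylor polynomials, we see that the order of every nonzero function in $H_0$ has only the digits $0$ and $1$ in base $4$.

Suppose that $\Pi\in\R(u,\Gamma)$. Choose $c=B_x^\Gamma\circ u$ with $c(0)\ne0$. Then $\Pi$ commutes with $P_c$ and $P_{c^2}$. Since $1\in H_0$, we get $c,c^2\in H_0$. So $c-c(0)$ and its square both lie in $H_0$. If the first has order $m\ge1$, the second has order $2m$, which contains the digit $2$ in base $4$. This contradiction proves (3).
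\end{proof}

\end{document}
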